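# A Bandit Policy with Locally Minimax Regret at Every Horizon for the Bounded Support Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stochastic multiarmed bandits with $K$ arbitrary reward distributions on $[0,1]$. Several policies attain the asymptotic bound of Burnetas and Katehakis for this model, but that bound does not say what regret is attainable at a given horizon. We give an index policy, which does not know the horizon, whose regret on every instance and at every horizon is within a universal constant factor of the local minimax regret, up to an unavoidable additive term of order $K$. The benchmark is the regret of a gambler who is told the horizon and is told the instance up to $K+1$ possibilities. The result follows from explicit upper and lower bounds whose logarithmic terms agree with constant one, uniformly in the distributions, the number of arms and the horizon.

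## 1 Introduction

In a stochastic bandit problem a gambler repeatedly chooses one of $K$ arms. Arm $i$ yields independent rewards from an unknown distribution $F_i$ with mean $\mu_i$ and variance $\sigma_i^2$. Write $\mu^*=\max_i\mu_i$ and $\Delta_i=\mu^*-\mu_i$. The *regret* of a policy $\pi$ on the instance $\mathbf F=(F_1,\dots,F_K)$ is
$$R_n(\pi,\mathbf F)=\sum_i\Delta_i\,\mathrm E[T_i(n)],$$
where $T_i(n)$ counts the pulls of arm $i$ in $n$ rounds.

We work in the model $\mathcal A_0$ of all distributions on $[0,1]$. Extending Lai and Robbins (1985), Burnetas and Katehakis (1996) proved that every consistent policy satisfies
$$\liminf_{n\to\infty}\frac{R_n(\pi,\mathbf F)}{\log n}\ge\sum_{i:\Delta_i>0}\frac{\Delta_i}{D_i}.\tag{1}$$
Here $D_i=D_{\inf}(F_i,\mu^*)$, and
$$D_{\inf}(F,\mu)=\inf\{D(F\Vert G):G\in\mathcal A_0,\ \mathrm E(G)>\mu\}$$
is an infimum of Kullback–Leibler divergences.

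The DMED policy of Honda and Takemura (2010) attains (1). Honda and Takemura (2012) then asked how it performs in finite time. They obtained a non-asymptotic bound, valid even for some rewards unbounded below, and later refined the policy and its analysis (Honda and Takemura, 2015). Garivier et al. (2022) attained (1) together with the minimax rate $\sqrt{Kn}$. Ramdas (2026) characterized the models in which the analogue of (1) is attainable.

These results describe the limit at a fixed instance, or the worst instance at a fixed horizon. They do not identify the attainable regret in between. For example, the sharpest bound of Garivier et al. (2022) requires $n\ge K(9/\Delta_i)^{12}$. The bound of Audibert et al. (2009), of order $\sum_i(\sigma_i^2/\Delta_i+1)\log n$, is uniform, but neither its coefficient nor its logarithm is optimal.

The closest earlier work is Lattimore (2018), which gives nearly matching finite-time bounds for Gaussian noise of unit variance and a known horizon. Its policy, ADA-UCB, uses the pull counts of all arms to set the confidence level of each. Qin et al. (2025) report that no other method was known even to combine the minimax rate with the classical UCB guarantee. In $\mathcal A_0$ a pull count does not determine the accuracy of an estimate, and $D_i$ is not determined up to constants by means and variances.

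**Our Contribution.** We give an anytime policy which satisfies, for all $\mathbf F$, $K$, $n$ and $\epsilon\in(0,1]$,
$$R_n\le(1+\epsilon)\sum_{i:\Delta_i>0}\frac{\Delta_i}{D_i}\log_+\frac{n\Delta_i}{\Gamma_n}+\frac{C}{\epsilon}\Gamma_n.$$
The constant $C$ is universal, and $\Gamma_n$ is an explicit quantity, roughly $K+\sum_i\sigma_i^2/\Delta_i$.

We then show that both terms are forced by $\mathbf F$ and $K$ alternatives, each differing from $\mathbf F$ in one arm. The first term is forced with constant one, and the second up to a universal factor and an additive term of order $K$. The policy therefore competes with a gambler who knows these $K+1$ instances. The asymptotic bound (1), the minimax rate and a variance-dependent worst-case bound follow as special cases.

**Technical Approach.** The policy uses upper confidence bounds based on $D_{\inf}$. For each dyadic scale it counts the pulls, over all arms, whose confidence radius had that scale. It lowers the confidence level at that scale as the count grows. This balances the cost of an error against the exploration already spent, without estimating gaps or variances.

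A uniform analysis needs two further facts. The first is a modulus of continuity for $D_{\inf}(F,\cdot)$ that is uniform in $F$ and $\mu$. The derivative bound $1/(1-\mu)$ used by Honda and Takemura (2012) does not provide this. The second is a deviation bound over all sample sizes whose coefficient depends on neither the horizon nor the distribution. We derive it from a fixed-sample inequality of Ming et al. (2026), by showing that a deviation of a given size occurs essentially in only two short ranges of sample sizes.

**Paper Outline.** Sect. 2 defines the policy and the benchmark, and Sect. 3 states the results. Sect. 4 gives the properties of $D_{\inf}$ and proves the lower bounds. Sect. 5 contains the deviation bounds and Sect. 6 concludes. Appendix A collects known inequalities, and Appendix B proves the upper bound.

## 2 Preliminaries

Throughout, $n\ge K\ge2$. The letters $C,c$ denote positive universal constants that may change from line to line. We write $a\vee b=\max\{a,b\}$ and $\log_+x=0\vee\log x$.

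We regard the rewards of each arm as an infinite i.i.d. sequence drawn in advance. The first $s$ rewards of arm $i$ have empirical distribution $\hat F_{i,s}$ and mean $\hat\mu_{i,s}$. A pull is made *at size $s$* if the arm has already been pulled $s$ times.

We set $D_{\inf}(F,\mu)=\infty$ for $\mu\ge1$ and define
$$L(\nu;F,\mu)=\mathrm E_F[\log(1+\nu(\mu-X))].$$

**Proposition 1** (Honda and Takemura, 2010, Theorem 5). *For $F\in\mathcal A_0$ and $\mu<1$,*
$$D_{\inf}(F,\mu)=\max_{0\le\nu\le1/(1-\mu)}L(\nu;F,\mu).$$

We write $\nu^*$ for a maximizer. On $\mu<1$ the function $D_{\inf}(F,\cdot)$ is finite, nondecreasing and convex, hence continuous, and it vanishes for $\mu\le\mathrm E(F)$. If $\mathrm E(F)<1$, the choice $\nu=1/(2(1-\mu))$ shows that it tends to infinity as $\mu\uparrow1$.

**Proposition 2** (Ming et al., 2026). *Let $\hat F_s$ be the empirical distribution of $s$ independent samples from $F\in\mathcal A_0$, and let $\mu=\mathrm E(F)<1$. Then $P[sD_{\inf}(\hat F_s,\mu)\ge u]\le e^{-u}$ for all $u\ge0$.*

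Their short proof is recalled in Appendix A.

Let $\mathcal P=\{1,\frac12,\frac14,\dots\}$. The *scale* $\langle r\rangle$ of $r\in(0,1]$ is the smallest element of $\mathcal P$ that is at least $r$. For a power of two $m$, *epoch $m$* consists of the rounds $t>K$ with $m/2<t\le m$. Put
$$f(x)=\log x+\sqrt{\log x}\qquad(x\ge1).$$

> **Algorithm 1: Shared Count (SC) Policy**
>
> **Initialization:** Pull every arm once.
>
> **Loop:** In a round of epoch $m$, let $T_i$ be the total number of pulls of arm $i$ so far. Let $N_j(\rho)$ be the number of earlier rounds *of this epoch* in which arm $j$ was pulled with a radius of scale $\rho$.
>
> 1. For each arm $i$ and scale $\rho$, set
> $$h_i(\rho)=1+\sum_jN_j(\rho)-\max_{j\ne i}N_j(\rho).$$
> 2. Let the *radius* $r_i$ be the largest $r\in(0,1]$ such that
> $$r\le\frac1{T_i}\quad\text{or}\quad T_i\,D_{\inf}(\hat F_{i,T_i},\hat\mu_{i,T_i}+r)\le f\!\left(\frac{m}{h_i(\langle r\rangle)}\right).\tag{2}$$
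> 3. Pull an arm with the largest *index* $\hat\mu_{i,T_i}+r_i$.

We always have $h_i(\rho)\le m$, and the largest $r$ exists by the properties of $D_{\inf}$ listed above. Only the counts are reset between epochs; all rewards are kept.

The form of the index is that of empirical KL-UCB (Cappé et al., 2013). Confidence levels that decrease with pull counts are due to Lai (1987) and Audibert and Bubeck (2009), and their coupling across arms is due to Lattimore (2018). The new feature is that pulls are counted by radius. The largest count of a rival is subtracted so that a single noisy arm cannot lower the confidence level of all the others.

We now define the benchmark. Given $\mathbf G=(G_1,\dots,G_K)\in\mathcal A_0^K$, let $\mathbf F^{(i)}$ be $\mathbf F$ with $F_i$ replaced by $G_i$, and let $\mathbf F^{(0)}=\mathbf F$. The *local minimax regret* is
$$\mathcal R_n(\mathbf F)=\sup_{\mathbf G}\ \inf_\pi\ \max_{0\le i\le K}R_n(\pi,\mathbf F^{(i)}).$$
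The policy in the infimum may be randomized and may depend on $n$, $\mathbf F$ and $\mathbf G$. This adapts the hardest-alternative benchmark of Cai and Low (2015), with one alternative for each arm.

## 3 Main Results

For $\delta\in(0,1]$ call arm $i$ *near* if $\Delta_i<\delta$. If only one arm is near, let $J_\delta$ be the set of all arms. Otherwise let $J_\delta$ omit one near arm, chosen to have the largest variance among the near arms. Define
$$\Gamma_n=K+\min_{0<\delta\le1}\Bigg\{n\max_{i:\Delta_i<\delta}\Delta_i+\sum_{i\in J_\delta}\frac{\sigma_i^2}{\Delta_i\vee\delta}\Bigg\},\qquad
\Lambda_n=\sum_{i:\Delta_i>0}\frac{\Delta_i}{D_i}\log_+\frac{n\Delta_i}{\Gamma_n}.\tag{3}$$
The minimum is attained at a positive gap or at $\delta=1$. If $\mu^*=1$ then $\Lambda_n=0$.

**Theorem 3.** *For all $\mathbf F\in\mathcal A_0^K$, all $n$ and all $\epsilon\in(0,1]$,*
$$R_n(\mathrm{SC},\mathbf F)\le(1+\epsilon)\Lambda_n+C\Gamma_n/\epsilon.$$

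The proof is in Appendix B. The following converse is proved in Sect. 4.

**Theorem 4.** *Let $\mathbf F\in\mathcal A_0^K$ and $n$ be arbitrary.*

(i) *Let $\mu^*<1$ and $\epsilon\in(0,1]$. For the arms with $n\Delta_i>\Gamma_n$ there are $G_i\in\mathcal A_0$, with $\mathrm E(G_i)>\mu^*+\frac\epsilon8\Delta_ie^{-4D_i/\Delta_i}$, such that the following holds. If $B\ge\Gamma_n$ and a policy $\pi$ has regret at most $B$ on each of these $\mathbf F^{(i)}$, then*
$$(1+\epsilon)R_n(\pi,\mathbf F)\ge\Lambda_n-4\Gamma_n\log\frac{B}{\epsilon\Gamma_n}-C\Gamma_n.$$

(ii) $\Gamma_n\le C(\mathcal R_n(\mathbf F)+K)$.

Part (i) bounds the regret at $\mathbf F$ itself, and the regret allowed on the alternatives enters only through its logarithm. The two theorems give our main result.

**Theorem 5.** *For all $\mathbf F\in\mathcal A_0^K$ and all $n$,*
$$R_n(\mathrm{SC},\mathbf F)\le C\big(\mathcal R_n(\mathbf F)+K\big).$$
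*Moreover $R_n(\mathrm{SC},\mathbf F)\le(1+\epsilon)\mathcal R_n(\mathbf F)+C\Gamma_n/\epsilon$ for every $\epsilon\in(0,1]$.*

**Proof.** Put $B=\mathcal R_n(\mathbf F)+\Gamma_n$. Some policy has regret at most $B$ on $\mathbf F$ and on the alternatives of Theorem 4(i). Since $4\log y\le\epsilon y+4\log(4/\epsilon)$, we get
$$\Lambda_n\le(1+2\epsilon)B+C\Gamma_n/\epsilon,$$
which is trivially true also when $\mu^*=1$. Theorem 3 gives the second claim after rescaling $\epsilon$. The first follows from it and Theorem 4(ii). ∎

**Corollary 6.** *Let $\Delta_{\min}$ be the smallest positive gap and $V=\sum_i\sigma_i^2$. Then*
$$R_n(\mathrm{SC},\mathbf F)\le(1+\epsilon)\sum_{i:\Delta_i>0}\frac{\Delta_i}{D_i}\log n+\frac C\epsilon\sum_{i=1}^K\left(\frac{\sigma_i^2}{\Delta_i\vee\Delta_{\min}}+1\right),$$
$$R_n(\mathrm{SC},\mathbf F)\le C\Big(\sqrt{nV}+K\log\frac{en}K\Big).$$
*In particular SC attains (1) and has regret at most $C\sqrt{Kn}$.*

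The proof is in Sect. 4.

For an example between these two regimes, take $K\asymp n^\alpha$ arms with variances bounded away from zero, all but one having gap $\Delta=n^{-\beta}$. Assume $\beta>0$ and $\alpha+2\beta<1$. Then $\Gamma_n\asymp K/\Delta$, and Theorem 3 bounds the regret by
$$(1-\alpha-2\beta+\mathrm o(1))\sum_{i:\Delta_i>0}\frac{\Delta}{D_i}\log n.$$
By Theorem 4(i), no policy with the classical guarantee $\mathrm O(\sum_{i:\Delta_i>0}\Delta_i^{-1}\log n)$ has a smaller coefficient on these instances.

**Remark 7.** The benchmark does not collapse to the global rate $\sqrt{Kn}$. If the best arm is unique then $\mathcal R_n(\mathbf F)=\mathrm O(\log n)$. Indeed, a replacement that moves a mean by less than $\Delta_{\min}$ does not change the best arm. All other replacements can be tested, with total error probability at most $1/n$, from $\lceil2\Delta_{\min}^{-2}\log(nK)\rceil$ pulls of each arm.

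The additive term $K$ in Theorem 5 is necessary. If one arm always pays 1 and the others always pay 0, then $\mathcal R_n(\mathbf F)=0$, whereas every policy has regret at least $(K-1)/2$ for some position of the good arm.

## 4 Uniform Properties of $D_{\inf}$ and the Lower Bounds

In the next three lemmas $F\in\mathcal A_0$ has variance $\sigma^2$, and $\mu=\mathrm E(F)+d<1$ with $d>0$. We abbreviate $L(\nu)=L(\nu;F,\mu)$.

**Lemma 8.** (i) $D_{\inf}(F,\mu)\ge d^2/(4(\sigma^2+d))$.

(ii) *If $v=\mathrm E_F[(\mu-X)^2]\ge4d$, then $D_{\inf}(F,\mu)\le d^2/v$.*

**Proof.** (i) For $\nu\le1/2$ the inequality $\log(1+y)\ge y-y^2$, valid for $y\ge-1/2$, gives $L(\nu)\ge\nu d-\nu^2(\sigma^2+d)$. Take $\nu=d/(2(\sigma^2+d))$.

(ii) For $\nu\le1$ the inequality $\log(1+y)\le y-y^2/4$, valid for $-1<y\le1$, gives $L(\nu)\le\nu d-\nu^2v/4\le d^2/v$. It also gives $L(1)\le0=L(0)$, so $L(\nu)\le0$ for $\nu\ge1$ by concavity. ∎

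At a minimizer $\delta$ in (3), every near arm has $n\Delta_i\le\Gamma_n$. An arm with $n\Delta_i>\Gamma_n$ therefore has $\Delta_i\ge\delta$ and belongs to $J_\delta$. Lemma 8(i) now gives
$$\sum_{i:n\Delta_i>\Gamma_n}\frac{\Delta_i}{D_i}\le4\sum_{i:n\Delta_i>\Gamma_n}\Big(\frac{\sigma_i^2}{\Delta_i}+1\Big)\le4\Gamma_n.\tag{4}$$

The maximizer $\nu^*$ can be arbitrarily large. The next lemma shows that the divergence is then large as well.

**Lemma 9.** *Let $0<\nu\le\nu^*$, $b=\log(1+\nu)$ and $Y=\log(1+\nu(\mu-X))$. Then*
$$\mathrm E_F[Y^2]\le(2+b)L(\nu),\qquad L(\nu)\ge db/2.$$

**Proof.** For $\nu<\nu^*$ we have $\mathrm E[e^{-Y}]=1-\nu L'(\nu)\le1$. Fatou's lemma extends this inequality to $\nu=\nu^*$. Hence $\mathrm E[e^{-Y}-1+Y]\le L(\nu)$. Now $Y\le b$, and $e^{-y}-1+y\ge y^2/(2+b)$ for $y\le b$. This proves the first claim.

The function $(e^y-1-y)/y^2$ is increasing, so
$$\nu d=\mathrm E[e^Y]-1\le L(\nu)+\frac{\nu-b}{b^2}\mathrm E[Y^2]\le\frac{2(\nu-b)+\nu b}{b^2}L(\nu)\le\frac{2\nu}bL(\nu).$$
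The last step uses $\log(1+\nu)\ge2\nu/(2+\nu)$. ∎

If $\nu$ is feasible at $\mu$ in Proposition 1 and $z>0$, then $\nu/(1+\nu z)$ is feasible at $\mu-z$. Substituting it gives
$$D_{\inf}(F,\mu-z)\ge L(\nu)-\log(1+\nu z)\ge L(\nu)-\nu z.\tag{5}$$

**Lemma 10.** *For $0<z<d/4$,*
$$D_{\inf}(F,\mu-z)\ge\Big(1-2\sqrt{z/d}\Big)\min\Big\{D_{\inf}(F,\mu),\ \frac d4\log\frac dz\Big\}.$$
*This remains true for $\mu=1$.*

**Proof.** Take $\nu=\min\{\nu^*,\sqrt{d/z}-1\}$. By Lemma 9, $L(\nu)$ is at least the displayed minimum, and
$$\nu z\le z(1+\nu)\log(1+\nu)\le2\sqrt{z/d}\,L(\nu).$$
Apply (5). The case $\mu=1$ follows by letting $\mu\uparrow1$. ∎

**Proof of Theorem 4.** Write $\Gamma=\Gamma_n$ and $T_i=T_i(n)$.

(i) Fix an arm with $x_i=n\Delta_i/\Gamma>1$. Choose $z>0$ such that $D_{\inf}(F_i,\mu^*+z)=(1+\epsilon/2)D_i$, and let $\nu$ be a maximizer at $\mu^*+z$. By (5), $\nu z\ge\epsilon D_i/2$. By Lemma 9, $\log(1+\nu)\le y$ for $y=4D_i/\Delta_i$, so $\nu\le ye^y$. Therefore
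$$z\ge\frac\epsilon8\Delta_ie^{-4D_i/\Delta_i}.$$
Take $G_i$ with $\mathrm E(G_i)>\mu^*+z$ and $D(F_i\Vert G_i)\le(1+\epsilon)D_i$.

Let $p$ and $p'$ be the values of $\mathrm E[T_i]/n$ under $\mathbf F$ and $\mathbf F^{(i)}$. Then $1-p'\le B/(nz)$, so
$$\log\frac1{1-p'}\ge\log x_i-q_i,\qquad q_i=\log\frac{8B}{\epsilon\Gamma}+\frac{4D_i}{\Delta_i}>0.$$
Proposition 15 gives
$$(1+\epsilon)D_i\,\mathrm E_{\mathbf F}[T_i]\ge\log x_i-q_i-p\log x_i-\log2.$$
If $p\log x_i\le4$, it follows that
$$(1+\epsilon)\Delta_i\,\mathrm E_{\mathbf F}[T_i]\ge\frac{\Delta_i}{D_i}(\log x_i-q_i-5).\tag{6}$$
Otherwise $\Delta_i\mathrm E_{\mathbf F}[T_i]=px_i\Gamma\ge4\Gamma x_i/\log x_i\ge4\Gamma\log x_i$, and (6) follows from (4). Summing (6) and using (4) and $K\le\Gamma$ proves (i).

(ii) For $0<|w|\le\sigma_i^2/2$ let $F_i^w$ have density $1+w(x-\mu_i)/\sigma_i^2$ with respect to $F_i$. Its mean is $\mu_i+w$. Both $D(F_i\Vert F_i^w)$ and $D(F_i^w\Vert F_i)$ are at most $w^2/\sigma_i^2$, because $y-y^2\le\log(1+y)\le y$ for $|y|\le1/2$.

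Put $B=\mathcal R_n(\mathbf F)+K$ and $\delta=4B/n$. If $\delta>1$ then $\Gamma\le2K+n\le CB$, so assume $\delta\le1$. Let $w_i=\Delta_i\vee\delta$. Set $G_i=F_i^{2w_i}$ if $\sigma_i^2\ge4w_i$, and $G_i=F_i$ otherwise. Take a policy with regret at most $B$ on all $K+1$ instances.

If $\sigma_i^2\ge4w_i$, then arm $i$ is best in $\mathbf F^{(i)}$ by a margin of at least $\delta$. It is therefore pulled there at least $3n/4$ times in expectation. By Proposition 15, every arm with $\mathrm E_{\mathbf F}[T_i]\le n/2$ satisfies
$$\sigma_i^2/w_i\le32\,w_i\,\mathrm E_{\mathbf F}[T_i]+4,$$
where the last term covers the case $\sigma_i^2<4w_i$. The right-hand sides sum to at most $32(B+n\delta)+4K\le CB$.

At most one arm has $\mathrm E_{\mathbf F}[T_i]>n/2$, and its gap is below $2B/n<\delta$. If at least two arms are near, the definition of $J_\delta$ thus gives $\Gamma\le K+n\delta+CB\le CB$.

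Otherwise the only near arm is the optimal one, say arm 1, and $\Delta=\Delta_{\min}\ge\delta$. Using $\Delta$ in place of $\delta$ in (3) gives $\Gamma\le CB+\sigma_1^2/\Delta$. We may assume $\sigma_1^2\ge4\Delta$.

Now set $G_1=F_1^{-2\Delta}$ and take a policy with regret at most $B$ on $\mathbf F$ and $\mathbf F^{(1)}$. The expectation of $T_1$ is at least $3n/4$ under $\mathbf F$ and at most $B/\Delta\le n/4$ under $\mathbf F^{(1)}$. Proposition 15, with the two instances exchanged, gives $(B/\Delta)(4\Delta^2/\sigma_1^2)\ge1/2$. Hence $\sigma_1^2/\Delta\le8B$. ∎

**Proof of Corollary 6.** For the first bound take $\delta=\Delta_{\min}$ in (3) and apply Theorem 3. For the second, the choice $\delta=\sqrt{V/n}$ (or a small $\delta$ if $V=0$) gives $\Gamma_n\le\Gamma'=K+2\sqrt{nV}$. Also
$$\log_+\frac{n\Delta_i}{\Gamma_n}\le\log\frac{\Gamma'}{\Gamma_n}+\min\Big\{\frac{n\Delta_i}{\Gamma'},\ \log\frac nK\Big\}.$$
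By (4) and Lemma 8(i), $\Lambda_n\le4\Gamma'+4nV/\Gamma'+4K\log(n/K)$. Apply Theorem 3 with $\epsilon=1$. ∎

## 5 Large Deviation Probabilities over All Sample Sizes

In this section $\hat F_s$ and $\hat\mu_s$ come from an i.i.d. sequence $X_1,X_2,\dots$ in $[0,1]$ with mean $\mu$ and variance $\sigma^2$. Define
$$d_s=\mu-\hat\mu_s,\qquad v_s=\frac1s\sum_{k\le s}(X_k-\mu)^2,\qquad\theta(r)=\frac{\sigma^2}{r^2}+\frac1r.$$
Roughly $\theta(r)$ samples suffice to estimate $\mu$ within $r$.

**Theorem 11.** *Let $\mu<1$ and $\rho\in(0,1]$. The probability*
$$P\big[\exists s\ge1/\rho:\ \rho/2<d_s\le\rho,\ \ sD_{\inf}(\hat F_s,\mu)\ge u\big]$$
*is at most $4\sigma^2/\rho$ for $u\ge0$, and at most $Cu^3e^{-u}$ for $u\ge1$.*

**Lemma 12.** *For $r\in(0,1]$ let $\tau(r)$ be the last $s$ with $|d_s|>r/4$ or $v_s>2\sigma^2+r$, and zero if there is none. Then $\mathrm E[e^{c\tau(r)/\theta(r)}]\le2$. Further, for $s>\tau(r)$ and $r'\ge r/8$,*
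$$D_{\inf}(\hat F_s,\hat\mu_s+r')\ge c/\theta(r).\tag{7}$$

**Proof of Theorem 11.** The first bound is the Chebyshev part of Proposition 13(i).

For the second, we begin with a short range of sample sizes. The bounded sequence $D_{\inf}(\hat F_s,\mu)$ is the supremum over rational $\nu\in[0,1/(1-\mu))$ of the sample means $L(\nu;\hat F_s,\mu)$. It is therefore a reverse submartingale for the exchangeable filtration; Manole and Ramdas (2023) use this device for general convex functionals.

Let $k\ge1$ be an integer and $\beta=1-1/u$. Proposition 2 gives $\mathrm E[e^{\beta kD_{\inf}(\hat F_k,\mu)}]\le1/(1-\beta)=u$. By Doob's inequality,
$$
\begin{aligned}
P\big[\exists s\in[k,k(1+1/u)]:sD_{\inf}(\hat F_s,\mu)\ge u\big]
&\le P\Big[\sup_{s\ge k}kD_{\inf}(\hat F_s,\mu)\ge u-1\Big]\\
&\le ue^{-\beta(u-1)}\le e^2ue^{-u}.
\end{aligned}
$$
A range of sample sizes whose endpoints have ratio at most $72u$ is covered by $Cu^2$ such blocks. It contributes at most $Cu^3e^{-u}$.

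It remains to confine $s$ to two such ranges. By Proposition 13(i), outside an event of probability $2e^{-u}$, the condition $d_s>\rho/2$ forces $s<8u\theta(\rho)$. If $\sigma^2\le8\rho$, this leaves only $s\in[1/\rho,72u/\rho]$.

Suppose $\sigma^2>8\rho$. By Proposition 13(iii), outside an event of probability $e^{-u}$, all $s\ge u/\rho$ have $v_s\ge\sigma^2/2\ge4\rho$. If such an $s$ has $0<d_s\le\rho$, Lemma 8(ii) gives $D_{\inf}(\hat F_s,\mu)\le2\rho^2/\sigma^2$. The event in the theorem then requires $s\ge u\sigma^2/(2\rho^2)\ge u\theta(\rho)/4$. This leaves only
$$s\in[1/\rho,\ u/\rho]\ \cup\ [u\theta(\rho)/4,\ 8u\theta(\rho)].\qquad∎$$

**Proof of Lemma 12.** Proposition 13(i) and (ii) give $P[\tau(r)\ge y\theta(r)]\le3e^{-y/32}$ for $y>0$. This implies the first claim with $c=1/128$. For $s>\tau(r)$ the variance of $\hat F_s$ is at most $v_s\le2\sigma^2+r$. So (7) follows from Lemma 8(i) and monotonicity. ∎

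## 6 Concluding Remarks

One anytime policy competes with the local minimax regret on every instance with bounded rewards and at every horizon. In the finite-time counterpart of (1), $\log n$ is replaced by $\log_+(n\Delta_i/\Gamma_n)$ and the coefficient $\Delta_i/D_i$ is unchanged.

We have not optimized the universal constants, and we do not claim that $\mathcal R_n$ is bounded above by a multiple of $\Lambda_n+\Gamma_n$. The semi-bounded model of Honda and Takemura (2012) is not covered. It needs a different benchmark, since alternatives with arbitrarily low means make $\mathcal R_n$ infinite there.

## Appendix A: Known Inequalities

**Proposition 13.** *Let $\bar Y_s$ be the mean of $s$ i.i.d. variables in $[0,1]$ with mean $y$ and variance $v$. For $s_0,w>0$:*

(i) $P[\exists s\ge s_0:|\bar Y_s-y|\ge w]\le\min\big\{v/(s_0w^2),\ 2e^{-s_0w^2/(2v+w)}\big\}$;

(ii) $P[\exists s\ge s_0:\bar Y_s\ge2y+w]\le e^{-s_0w}$;

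(iii) $P[\exists s\ge s_0:\bar Y_s\le y/2]\le e^{-s_0y/8}$.

These are the inequalities of Chebyshev, Bernstein and Chernoff; for (ii) use $\mathrm E[e^Y]\le e^{2y}$. Their usual proofs apply Markov's inequality to a convex function of $\bar Y_{\lceil s_0\rceil}$. Since $\bar Y_s$ is a reverse martingale, Doob's inequality gives the same bounds for all $s\ge s_0$ at once.

**Proposition 14** (Kingman, 1962). *If a random walk starts at zero and has i.i.d. increments with mean $-a<0$ and finite variance $v$, then its supremum has expectation at most $v/(2a)$.*

**Proposition 15** (Garivier et al., 2019). *For any policy, let $p$ and $p'$ be the values of $\mathrm E[T_i(n)]/n$ under $\mathbf F$ and $\mathbf F^{(i)}$. With $\mathrm{kl}$ the Bernoulli divergence,*
$$\mathrm E_{\mathbf F}[T_i(n)]\,D(F_i\Vert G_i)\ge\mathrm{kl}(p,p')\ge\max\Big\{2(p-p')^2,\ (1-p)\log\frac1{1-p'}-\log2\Big\}.$$

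**Proof of Proposition 2** (following Ming et al., 2026). The variables $E_j=(1-X_j)/(1-\mu)$ are independent and nonnegative, with mean one. Let $A_k$ be the average of their products over the $k$-subsets of $\{1,\dots,s\}$, with $A_0=1$. Let $A_k^{-j}$ be the same average over the subsets omitting $j$.

For $\lambda\in[0,1]$ the product $\prod_j(1-\lambda+\lambda E_j)$ is a binomial mixture of the $A_k$. Proposition 1 therefore gives $e^{sD_{\inf}(\hat F_s,\mu)}\le\max_kA_k$.

Let $\kappa$ be the first $k$ with $A_k\ge e^u$. For $k<s$ we have $A_{k+1}-A_k=s^{-1}\sum_j(E_j-1)A_k^{-j}$, and $\mathbf 1[\kappa>k]$ is nonincreasing in each $E_j$. Conditioning on the variables other than $E_j$ in each summand gives $\mathrm E[(A_{k+1}-A_k)\mathbf 1[\kappa>k]]\le0$. Hence $e^uP[\kappa\le s]\le\mathrm E[A_{\min\{\kappa,s\}}]\le1$. ∎

## Appendix B: Proof of Theorem 3

Fix $\mathbf F$ and $n$. Write $\Gamma=\Gamma_n$ and $\gamma=\Gamma/n$. Let $\delta$ attain the minimum in (3) and put $J=J_\delta$. Let $\theta_j$ and $\tau_j$ be the functions of Sect. 5 for arm $j$. The variables $\rho,z$ always range over $\mathcal P$, and $m$ ranges over the epochs.

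Let the policy run forever. Define the *shortfall* $Z_m$ as $\mu^*$ minus the smallest index with which an arm is pulled in epoch $m$. Put
$$W(z)=\sum_mm\,P[Z_m>z],\qquad\Theta(\rho)=\sum_{j\in J}\theta_j(\Delta_j\vee\rho).$$

For $z\ge2\gamma$ let $a(z)$ be an arm of smallest variance among the $j\in J$ with $\Delta_j\le z/2$. Such an arm exists, because $J$ contains a near arm and near arms have gap at most $\gamma$. Finally let $\psi(p)=1/\log^2(e/p)$ for $0<p\le1$, with $\psi(0)=0$ and $\psi(p)=1$ for $p>1$.

We use three lemmas, which are proved after the theorem.

**Lemma 16.** *Fix an epoch, a scale $\rho$ and $y>0$. At most $2y$ pulls of this epoch have a radius of scale $\rho$ and are made when the pulled arm $i$ has $h_i(\rho)\le y$.*

**Lemma 17.** *For $z\ge2\gamma$,*
$$W(z)\le C\sum_{\rho\ge z}\Theta(\rho)\,\psi\big(\sigma_{a(z)}^2/\rho\big).$$

**Lemma 18.** $\displaystyle\sum_{z\ge2\gamma}zW(z)\min\{1,z/\delta\}^2\le C\Gamma.$

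Define
$$H(\rho)=\sum_{2\gamma\le z\le\rho}\Big(\frac z\rho\Big)^3\Big(W(z)+\frac{\Gamma}{z\log^2(z/\gamma)}\Big).$$
Exchanging the order of summation and using Lemma 18 gives
$$\sum_{\rho\ge\delta/2}\rho H(\rho)\le C\Gamma.\tag{8}$$
For $2\gamma\le z\le\rho$ the definition gives
$$W(z)\le(\rho/z)^3H(\rho),\qquad H(\rho)\ge\frac{\Gamma}{\rho\log^2(\rho/\gamma)}.\tag{9}$$

Let $A$ be a sufficiently large universal constant and $I=\{i:\Delta_i\ge A\gamma\}$. The first $K$ rounds and the arms outside $I$ contribute at most $K+A\Gamma$ to the regret. For $i\in I$ abbreviate
$$x_i=\Delta_i/\gamma,\qquad\rho_i=\langle\Delta_i/2\rangle,\qquad\bar\theta_i=\theta_i(\Delta_i).$$
Then $\delta/2\le\rho_i<\Delta_i\le2\rho_i$, and $\sum_{i\in I}\Delta_i\bar\theta_i\le\Gamma$ by (4).

Consider a pull of $i\in I$ in a round $K<t\le n$. Let it be made in epoch $m$, at size $s$, with radius $r$ of scale $\rho$. Put $x=m/H(\rho_i)$. Since $m\le2n$, (9) gives
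$$x\le2x_i\log^2x_i.\tag{10}$$
We assign the pull to the first of the following cases that applies, and bound the expected regret of each case.

*(a) $s\le\tau_i(\Delta_i)+2\bar\theta_i$.* By Lemma 12 these pulls contribute at most $C\sum_{i\in I}\Delta_i\bar\theta_i\le C\Gamma$.

*(b) $x\le A$.* For each value of $\rho_i$, these pulls lie in the first $AH(\rho_i)$ rounds and cost at most $2\rho_i$ each. Summing over the values of $\rho_i$ with (8) gives $C\Gamma$.

*(c) $Z_m>\rho_i/4$.* For each value of $\rho_i$, the expected number of such rounds is at most $W(\rho_i/4)\le64H(\rho_i)$. Again (8) gives $C\Gamma$.

For all remaining pulls, $d=\mu^*-\hat\mu_{i,s}$ lies in $[3\Delta_i/4,5\Delta_i/4]$ and the index is at least $\mu^*-\Delta_i/4$. Hence $r\ge\Delta_i/2>1/s$. So $\rho\ge\rho_i$, and $r$ satisfies the second condition in (2).

*(d) $h_i(\rho)\le H(\rho_i)\rho_i/(\rho\log^2x)$.* Fix a value of $\rho_i$. Apply Lemma 16 and sum over $\rho\ge\rho_i$ and over the epochs with $x>A$. Since $x$ doubles from one epoch to the next, there are at most $CH(\rho_i)$ such pulls. By (8) the total contribution is at most $C\Gamma$.

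All remaining pulls satisfy
$$sD_{\inf}(\hat F_{i,s},\hat\mu_{i,s}+r)\le f(x\log^2x)+f(\rho/\rho_i).$$
If $Z_m\le z\le\rho_i/4$, then $0<(d-z)/r\le\min\{1,5\rho_i/\rho\}$. The function $D_{\inf}(\hat F_{i,s},\cdot)$ is convex and vanishes at $\hat\mu_{i,s}$, and $f(y)/y$ is bounded. Therefore
$$sD_{\inf}(\hat F_{i,s},\mu^*-z)\le\log x+C\sqrt{\log x}\qquad\text{for }Z_m\le z\le\rho_i/4.\tag{11}$$
Put $z_{i,m}=\langle\rho_ix^{-1/4}\rangle$. Since $A$ is large, (10) and $x>A$ give $2\gamma\le z_{i,m}\le\rho_i/4$.

*(e) $Z_m>z_{i,m}$.* By (9) this event has probability at most $W(z_{i,m})/m\le x^{-1/4}$. Taking $z=\rho_i/4$ in (11) and using (7) gives $s\le C\bar\theta_i\log x$. The expected number of these pulls of arm $i$ is thus at most
$$C\bar\theta_i\sum_{m:x>A}x^{-1/4}\log x\le C\bar\theta_i.$$
Their total contribution is at most $C\Gamma$.

*(f) All other pulls.* Now (11) holds with $z=z_{i,m}$, and $z/d\le3x^{-1/4}$. Lemma 10, applied to $\hat F_{i,s}$, gives
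$$s\min\big\{D_{\inf}(\hat F_{i,s},\mu^*),\ c\Delta_i\log x\big\}\le\log x+C\sqrt{\log x}.$$
If the second term attains the minimum then $s\le C/\Delta_i$, and such pulls contribute at most $CK$ in total. Otherwise $\mu^*<1$ and, by (10),
$$sD_{\inf}(\hat F_{i,s},\mu^*)\le\ell_i,\qquad\ell_i=\log x_i+C\sqrt{\log x_i}.\tag{12}$$

Let $\nu^*$ be a maximizer for $(F_i,\mu^*)$. Then $S_s=sL(\nu^*;\hat F_{i,s},\mu^*)$ is a random walk with drift $D_i$. By Lemma 9 its increments have variance at most $2D_i(1+D_i/\Delta_i)$. Put $\eta=\epsilon/4$ and $M=\sup_{s\ge0}\{(1-\eta)sD_i-S_s\}$. Proposition 14 gives
$$\mathrm E[M]\le(1+D_i/\Delta_i)/\eta.$$
Inequality (12) implies $S_s\le\ell_i$, hence $s\le(\ell_i+M)/((1-\eta)D_i)$. Since $\ell_i\le(1+\eta)\log x_i+C/\eta$, these pulls of arm $i$ contribute at most
$$(1+\epsilon)\frac{\Delta_i}{D_i}\log x_i+\frac C\epsilon\Big(\frac{\Delta_i}{D_i}+1\Big).$$
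By (4) the sum over $i\in I$ is at most $(1+\epsilon)\Lambda_n+C\Gamma/\epsilon$. Together with (a)–(e) this proves the theorem. ∎

**Proof of Lemma 16.** Consider the last such pull, say of arm $i$, and let $j\ne i$ attain the maximum in $h_i(\rho)$ at that round. Up to and including this pull, the arms other than $j$ have exactly $h_i(\rho)\le y$ pulls of scale $\rho$ in the epoch. Arm $j$ has at most $y$ pulls of the stated kind, because $h_j(\rho)\ge1+N_j(\rho)$ always. ∎

**Proof of Lemma 17.** Write $a=a(z)$. Suppose $Z_m>z$, and consider the first round of epoch $m$ in which all indices are below $\mu^*-z$. Let $s$ be the size of arm $a$ in that round and $d=\mu_a-\hat\mu_{a,s}$.

Since $\Delta_a\le z/2$, we have $d>r_a+z/2$. In particular $\mu_a<1$, and $d$ violates both conditions in (2). With $\rho=\langle d\rangle$ this gives
$$\rho\ge z,\qquad s\ge1/\rho,\qquad sD_{\inf}(\hat F_{a,s},\mu_a)>f(m/h_a(\rho)).\tag{13}$$
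Let $\mathcal E_{m,\rho}$ be the event that this occurs with the given $\rho$, and put $x=m/\Theta(\rho)$. We claim that
$$P[\mathcal E_{m,\rho}]\le C\min\{\varphi(x),\ \sigma_a^2/\rho\},\tag{14}$$
where $\varphi(x)=1/(x\log^3(ex))$ for $x\ge1$ and $\varphi(x)=1$ otherwise. The second bound follows from Theorem 11. For the first we may assume that $x$ exceeds a large constant.

Since $a\in J$ and $J$ omits at most one arm,
$$h_a(\rho)\le1+\sum_{j\in J}N_j(\rho).$$
We bound the pulls counted in this sum. Put $w_j=\Delta_j\vee\rho$. At most $\sum_{j\in J}\tau_j(w_j)$ of them were made at a size $s'\le\tau_j(w_j)$. By Lemma 16, at most $2\Theta(\rho)$ were made with $h_j(\rho)\le\Theta(\rho)$.

Consider any other counted pull, of arm $j$ at size $s'$. Its index was at least $\mu^*-z\ge\mu^*-\rho$ and at most $\mu_j+w_j/4+\rho$. Hence $w_j\le4\rho$, and its radius exceeded $\rho/2\ge w_j/8$. By (2) and (7), either $s'\le8/w_j$ or $s'\le C\theta_j(w_j)f(x)$. In both cases $s'\le C\theta_j(w_j)\log x$. As $\Theta(\rho)\ge1$, on $\mathcal E_{m,\rho}$ we obtain
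$$h_a(\rho)\le C\Theta(\rho)\log x+\sum_{j\in J}\tau_j(w_j).$$

Jensen's inequality with weights $\theta_j(w_j)/\Theta(\rho)$, together with Lemma 12, gives
$$\mathrm E\Big[\exp\Big(c\sum_{j\in J}\tau_j(w_j)/\Theta(\rho)\Big)\Big]\le2.$$
So, outside an event of probability $2x^{-2}$, (13) holds with $h_a(\rho)\le C\Theta(\rho)\log x$. Theorem 11 with $u=f(x/(C\log x))$ now yields
$$P[\mathcal E_{m,\rho}]\le\frac2{x^2}+\frac{C\log^4x}{x}\,e^{-c\sqrt{\log x}}\le C\varphi(x).$$
This proves (14).

For $0<p\le1$, splitting the sum over powers of two at $m=\Theta(\rho)/\sqrt p$ gives
$$\sum_mm\min\{\varphi(m/\Theta(\rho)),p\}\le2\Theta(\rho)\sqrt p+\frac{C\Theta(\rho)}{\log^2(e/p)}\le C\Theta(\rho)\psi(p).$$
The final bound also holds for $p=0$, and for $p>1$ because $\varphi\le1$. Multiply (14) by $m$ and sum over $m$ and $\rho\ge z$. ∎

**Proof of Lemma 18.** By Lemma 17, $W(z)\le C\sum_{j\in J}W_j(z)$, where
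$$W_j(z)=\sum_{\rho\ge z}\theta_j(\Delta_j\vee\rho)\,\psi\big(\sigma_{a(z)}^2/\rho\big).$$
In view of (3), it suffices to show for each $j\in J$ that
$$\sum_{z\ge2\gamma}zW_j(z)\min\{1,z/\delta\}^2\le C\Big(\frac{\sigma_j^2}{\Delta_j\vee\delta}+1\Big).\tag{15}$$

For $z<2\Delta_j$ use $\psi\le1$ and $\theta_j(2r)\le\theta_j(r)/2$. They give
$$W_j(z)\le C\theta_j(\Delta_j)\big(1+\log_+(\Delta_j/z)\big)\le C\theta_j(\Delta_j)\sqrt{\Delta_j/z}.$$
These $z$ contribute at most $C(\sigma_j^2/\Delta_j+1)\min\{1,\Delta_j/\delta\}$, which is within the bound (15).

For $z\ge2\Delta_j$, arm $j$ is a candidate for $a(z)$, so $\sigma_{a(z)}\le\sigma_j$. Hence
$$zW_j(z)\le2(\sigma_j^2/z+1)\,\psi(\sigma_j^2/z).$$
The terms with $z\ge\sigma_j^2$ sum to at most $4\sum_{k\ge0}\psi(2^{-k})\le C$. The remaining terms contribute at most
$$\sum_{z\ge2\Delta_j}\frac{4\sigma_j^2}{z}\min\{1,z/\delta\}^2\le\frac{C\sigma_j^2}{\Delta_j\vee\delta}.$$
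This proves (15). ∎

## References

J.-Y. Audibert and S. Bubeck (2009). Minimax policies for adversarial and stochastic bandits. *COLT*.

J.-Y. Audibert, R. Munos and C. Szepesvári (2009). Exploration–exploitation tradeoff using variance estimates in multi-armed bandits. *Theoretical Computer Science*, 410.

A. N. Burnetas and M. N. Katehakis (1996). Optimal adaptive policies for sequential allocation problems. *Advances in Applied Mathematics*, 17.

T. T. Cai and M. G. Low (2015). A framework for estimation of convex functions. *Statistica Sinica*, 25.

O. Cappé, A. Garivier, O.-A. Maillard, R. Munos and G. Stoltz (2013). Kullback–Leibler upper confidence bounds for optimal sequential allocation. *Annals of Statistics*, 41.

A. Garivier, H. Hadiji, P. Ménard and G. Stoltz (2022). KL-UCB-Switch: Optimal regret bounds for stochastic bandits from both a distribution-dependent and a distribution-free viewpoints. *JMLR*, 23.

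A. Garivier, P. Ménard and G. Stoltz (2019). Explore first, exploit next: The true shape of regret in bandit problems. *Mathematics of Operations Research*, 44.

J. Honda and A. Takemura (2010). An asymptotically optimal bandit algorithm for bounded support models. *COLT*.

J. Honda and A. Takemura (2012). Finite-time regret bound of a bandit algorithm for the semi-bounded support model. arXiv preprint.

J. Honda and A. Takemura (2015). Non-asymptotic analysis of a new bandit algorithm for semi-bounded rewards. *JMLR*, 16.

J. F. C. Kingman (1962). Some inequalities for the queue GI/G/1. *Biometrika*, 49.

T. L. Lai (1987). Adaptive treatment allocation and the multi-armed bandit problem. *Annals of Statistics*, 15.

T. L. Lai and H. Robbins (1985). Asymptotically efficient adaptive allocation rules. *Advances in Applied Mathematics*, 6.

T. Lattimore (2018). Refining the confidence level for optimistic bandit strategies. *JMLR*, 19.

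T. Manole and A. Ramdas (2023). Martingale methods for sequential estimation of convex functionals and divergences. *IEEE Transactions on Information Theory*, 69.

J. Ming, A. Ramdas, Y. Shen, R. Wang and I. Waudby-Smith (2026). Combining e-values using demi-supermartingales. arXiv:2603.10329.

H. Qin, K.-S. Jun and C. Zhang (2025). Achieving adaptivity and optimality for multi-armed bandits using Exponential-Kullback Leibler Maillard Sampling. arXiv:2502.14379.

A. Ramdas (2026). Asymptotically optimal regret in stochastic bandits via log-optimal asymptotic e-values. arXiv:2612.15875.
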